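\documentclass[envcountsame,a4paper,10pt]{llncs}
\usepackage[margin=3.5cm]{geometry}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dep}[1]{\mathord{=}(#1)}
\newcommand{\dtwo}{\mathsf{D}^2}
\newcommand{\fotwo}{\mathsf{FO}^2}
\newcommand{\mA}{\mathfrak{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\nonconf}{\varphi_{\mathit{non\text{-}conf}}}

\title{A short proof that validity in two-variable dependence logic is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kontinen, Kuusisto and Virtema that
validity in two-variable dependence logic is undecidable, and in fact
$\Sigma^0_1$-hard. The proof rests on a sentence with three atoms, which says
that a binary relation is not confluent. It also shows that one occurrence of a
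constancy atom suffices for undecidability, even without equality.
\end{abstract}

\section{Introduction}

Satisfiability is $\textsl{NEXPTIME}$-complete for the \emph{two-variable
fragment} $\fotwo$ of first-order logic \cite{GKV}. As $\fotwo$ is closed under
negation, its validity problem is decidable too. For logics based on \emph{team
semantics} \cite{Hodges}, which usually lack classical negation, the two problems
must be treated separately.

The best known of these logics is V\"a\"an\"anen's \emph{dependence logic}
\cite{Vaananen}. Its two-variable fragment $\dtwo$ still has a
$\textsl{NEXPTIME}$-complete satisfiability problem \cite{KKLV}. Kontinen,
Kuusisto and Virtema \cite{KKV} showed that its validity problem is nevertheless
$\Sigma^0_1$-hard, and theirs is the only earlier proof we know of. They construct
a sentence whose countermodels encode tilings. The hard part is to say in $\dtwo$
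that a square of the grid fails to close, i.e., that the right-up and up-right
paths from some point have different ends. To do so, they axiomatize a
two-element set with three auxiliary predicates, use it to create a team of two
assignments, and trace both paths while keeping the assignments apart. This takes
two formulas with five dependence atoms each.

In this article we avoid that construction by changing the condition to be
expressed. To obtain a tiling, it is enough that every square \emph{can} be
closed. We therefore ask only for \emph{confluence}: the successors of each point
should have a common successor. For a relation $E$, the failure of confluence is
expressed by
\[
\forall x\,\exists y\,\bigl(\neg E(y,x)\wedge\exists x\,(\dep{x}\wedge E(x,y))\bigr),
\]
as one sees directly from the truth definition. No counting is involved, and no
assignments have to be kept apart. The rest of the reduction takes place in
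$\fotwo$.

From \cite{KKV} we keep the plan of encoding tilings by countermodels, and the
use of a constancy atom to select a common predecessor. The first-order part uses
familiar methods. Building an image of the grid square by square is standard, see,
e.g., \cite{Otto}. Encodings of the grid by a single relation are known from modal
logic, see Hemaspaandra \cite{Hemaspaandra} and, for confluent frames, Kikot,
Shapirovsky and Zolin \cite{KSZ}. From that literature we take the device of
telling the two directions apart by counting modulo $3$, which here replaces the
stripes of \cite{KKV}. Finally, we prescribe the tile at the origin, following
Wang \cite{Wang}. This routine change removes the appeal in \cite{KKV} to
Berger's theorem \cite{Berger}, and lets us give the entire argument starting from
the halting problem.

\section{Preliminaries}

Vocabularies are relational, and a structure $\mA$ has a nonempty domain $A$.
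Formulas of $\dtwo$ use only the variables $x$ and $y$. They are built with
$\wedge$, $\vee$, $\exists$ and $\forall$ from first-order literals and
\emph{dependence atoms} $\dep{z_1,\dots,z_n,z}$, where $n\geq 0$. An atom
$\dep{z}$ is called a \emph{constancy atom}.

A \emph{team} is a set $X$ of assignments into $A$, all defined on the same
variables. For a function $F$ from $X$ to subsets of $A$, let
$X[F/z]:=\{s[a/z]\mid s\in X,\ a\in F(s)\}$, where $s[a/z]$ sends $z$ to $a$ and
otherwise agrees with $s$. We write $X[A/z]$ when $F$ has the constant value $A$.

\begin{definition}[\cite{Hodges,Vaananen}]
Satisfaction by a team is given by the following clauses (we use the lax
formulation, as in \cite{KKV}).
\begin{enumerate}
\item For a literal $\varphi$, $\mA\models_X\varphi$ iff every $s\in X$ satisfies
$\varphi$ in the classical sense.
\item $\mA\models_X\dep{z_1,\dots,z_n,z}$ iff any two members of $X$ that agree on
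$z_1,\dots,z_n$ agree on $z$. Thus $\dep{z}$ says that $z$ takes at most one value
in $X$.
\item $\mA\models_X\varphi\wedge\psi$ iff $\mA\models_X\varphi$ and
$\mA\models_X\psi$.
\item $\mA\models_X\varphi\vee\psi$ iff $\mA\models_Y\varphi$ and
$\mA\models_Z\psi$ for some $Y,Z$ with $Y\cup Z=X$.
\item $\mA\models_X\exists z\,\varphi$ iff $\mA\models_{X[F/z]}\varphi$ for some
$F$ whose values are nonempty.
\item $\mA\models_X\forall z\,\varphi$ iff $\mA\models_{X[A/z]}\varphi$.
\end{enumerate}
A sentence is \emph{true} in $\mA$, written $\mA\models\varphi$, if the team
$\{\emptyset\}$ satisfies it. It is \emph{valid} if it is true in all structures.
\end{definition}

We need two basic facts, each proved by an immediate induction on formulas.

\begin{proposition}[\cite{Hodges,Vaananen}]\label{basic}
The empty team satisfies every formula. A team satisfies a first-order formula iff
each of its members does so in the classical sense.
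\end{proposition}

It follows that first-order sentences keep their usual meaning, and that a
disjunction of two sentences is true iff at least one of them is true.

\section{Tilings via confluence}

In this section we pass from Turing machines to tilings, and from tilings to
confluent models of $\fotwo$-sentences. Teams play no role here.

A \emph{tiling system} $\cT=(T,t_0,T_H,T_V)$ consists of a finite set $T$ of
\emph{tiles}, a tile $t_0\in T$, and relations $T_H,T_V\subseteq T^2$. A
\emph{$\cT$-tiling} is a map $\pi\colon\N^2\to T$ such that $\pi(0,0)=t_0$ and, for
all $i,j\in\N$,
\[
\bigl(\pi(i,j),\pi(i+1,j)\bigr)\in T_H
\quad\text{and}\quad
\bigl(\pi(i,j),\pi(i,j+1)\bigr)\in T_V.
\]
The next theorem is classical. We recall the usual argument for completeness.

\begin{theorem}[\cite{Wang}]\label{wang}
The set of tiling systems that admit no tiling is $\Sigma^0_1$-hard.
\end{theorem}
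\begin{proof}
We reduce from the halting problem for deterministic Turing machines on a blank
tape with cells $0,1,2,\dots$ We may assume that the machine $M$ starts on cell
$1$ in a non-halting state and never visits cell $0$. Write its configuration at
time $j$ as an infinite word $w_j$ over a finite alphabet $\Delta$, repeating the
last configuration if $M$ halts. The letter of the scanned cell also records the
state, cell $0$ is written as $\#$, and in $w_0$ alone the unscanned blanks are
written as $*$. Thus $w_0=\#\,q_0\,{*}\,{*}\cdots$ for a letter $q_0$. From $M$ we
compute a function $\delta\colon\Delta^3\to\Delta$ such that
$w_{j+1}(i+1)=\delta\bigl(w_j(i),w_j(i+1),w_j(i+2)\bigr)$ for all $i,j$.

The tiles are the triples $(p,q,r)\in\Delta^3$ that record no halting state and in
which $q=*$ implies $r=*$. Let $t_0=(\#,q_0,*)$. A pair of tiles
$\bigl((p,q,r),(p',q',r')\bigr)$ is in $T_H$ if $(p',q')=(q,r)$. It is in $T_V$ if
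$q'=\delta(p,q,r)$ and $p=\#$ implies $p'=\#$.

If $M$ never halts, the length-three windows of the words $w_j$ form a tiling.
Conversely, by the choice of $T_H$, row $j$ of any tiling lists the windows of some
word $u_j$. The tile $t_0$ and the condition on $*$ give $u_0=w_0$, and then $T_V$
gives $u_j=w_j$ by induction. So no $w_j$ records a halting state.\qed
\end{proof}

Let $E$ be a binary relation symbol. When $E(a,b)$ holds, we call $(a,b)$ an
\emph{edge} and $b$ a \emph{successor} of $a$.

\begin{definition}\label{confluent}
A structure $\mA$ is \emph{confluent} if for every $a\in A$ there is a $c\in A$
such that $E(b,c)$ holds for all successors $b$ of $a$.
\end{definition}

Given $\cT$, take a unary symbol $P_{t,k}$ for each $t\in T$ and each residue
$k\in\mathbb{Z}_3$. We read $P_{t,k}(a)$ as ``$a$ has tile $t$ and \emph{level}
$k$''. Horizontal edges keep the level and vertical edges raise it by one:
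\begin{align*}
H(x,y)&:=E(x,y)\wedge\bigvee_{(t,t')\in T_H,\ k\in\mathbb{Z}_3}
          \bigl(P_{t,k}(x)\wedge P_{t',k}(y)\bigr),\\
V(x,y)&:=E(x,y)\wedge\bigvee_{(t,t')\in T_V,\ k\in\mathbb{Z}_3}
          \bigl(P_{t,k}(x)\wedge P_{t',k+1}(y)\bigr).
\end{align*}
(An empty disjunction stands for a contradiction.) Let $\varphi_{\cT}$ be the
equality-free $\fotwo$-sentence which says that every element satisfies exactly
one $P_{t,k}$ and that
\[
\exists x\,P_{t_0,0}(x)\ \wedge\
\forall x\bigl(\exists y\,H(x,y)\wedge\exists y\,V(x,y)\bigr)\ \wedge\
\forall x\forall y\bigl(E(x,y)\rightarrow H(x,y)\vee V(x,y)\bigr).
\]

\begin{lemma}\label{tilinglemma}
A $\cT$-tiling exists iff $\varphi_{\cT}$ has a confluent model.
\end{lemma}
\begin{proof}
Let $\pi$ be a tiling. On the domain $\N^2$, give $(i,j)$ the tile $\pi(i,j)$, the
level $j\bmod 3$, and the two successors $(i+1,j)$ and $(i,j+1)$. This is a model
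of $\varphi_{\cT}$. It is confluent, as both successors have an edge to
$(i+1,j+1)$.

Conversely, let $\mA$ be a confluent model of $\varphi_{\cT}$. For each $a\in A$,
fix a common successor $f(a)$ of the successors of $a$. Then $f$ closes squares:
\begin{equation}\label{square}
H(a,b)\text{ and }V(a,b')\quad\text{imply}\quad V(b,f(a))\text{ and }H(b',f(a)).
\end{equation}
Indeed, if $a$ has level $k$, then $b$ and $b'$ have levels $k$ and $k+1$. The
edges $(b,f(a))$ and $(b',f(a))$ are each horizontal or vertical, so the level of
$f(a)$ lies in $\{k,k+1\}\cap\{k+1,k+2\}=\{k+1\}$. Hence the first edge is
vertical and the second is horizontal.

Define $g\colon\N^2\to A$ as follows. Let $g(0,0)$ satisfy $P_{t_0,0}$. Choose a
path $g(0,0),g(1,0),\dots$ of horizontal edges and a path $g(0,0),g(0,1),\dots$ of
vertical edges, and put $g(i+1,j+1):=f(g(i,j))$. By induction on $i+j$,
\[
H\bigl(g(i,j),g(i+1,j)\bigr)\quad\text{and}\quad V\bigl(g(i,j),g(i,j+1)\bigr).
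\]
The first claim holds by construction if $j=0$, and otherwise by \eqref{square}
with $a=g(i,j-1)$. The second holds by construction if $i=0$, and otherwise by
\eqref{square} with $a=g(i-1,j)$. So sending $(i,j)$ to the tile of $g(i,j)$ gives
a $\cT$-tiling.\qed
\end{proof}

\section{Validity in $\dtwo$ is $\Sigma^0_1$-hard}

It remains to express the failure of confluence. Let
\[
\nonconf:=\forall x\,\exists y\,\bigl(\neg E(y,x)\wedge
\exists x\,(\dep{x}\wedge E(x,y))\bigr).
\]

\begin{lemma}\label{conflemma}
$\mA\models\nonconf$ iff $\mA$ is not confluent.
\end{lemma}
\begin{proof}
The teams that the prefix $\forall x\exists y$ can produce from $\{\emptyset\}$ are
exactly the teams $X$ on $\{x,y\}$ in which $x$ takes every value in $A$. The inner
quantifier $\exists x$ leaves the values of $y$ unchanged, and $\dep{x}$ requires
all new values of $x$ to be one element $a$. So $\mA\models\nonconf$ iff there are
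such a team $X$ and an element $a$ with
\[
\neg E\bigl(s(y),s(x)\bigr)\text{ and }E\bigl(a,s(y)\bigr)
\qquad\text{for all }s\in X.
\]
For a given $a$, we may as well let $X$ consist of all assignments with these two
properties. Then $x$ takes every value in $X$ iff for every $c\in A$ there is a
successor $b$ of $a$ with $\neg E(b,c)$. This says precisely that the condition of
Definition~\ref{confluent} fails at $a$.\qed
\end{proof}

\begin{theorem}\label{main}
The set of valid $\dtwo$-sentences is $\Sigma^0_1$-hard, and hence undecidable.
This holds already for equality-free sentences over one binary and any number of
unary relation symbols, in which the only dependence atom is a single occurrence of
$\dep{x}$.
\end{theorem}
\begin{proof}
Given a tiling system $\cT$, compute the sentence
\[
\neg\varphi_{\cT}\vee\nonconf,
\]
with the first-order sentence $\neg\varphi_{\cT}$ written in negation normal form.
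The result has the required form. By Proposition~\ref{basic} and
Lemma~\ref{conflemma}, the structures in which it is not true are exactly the
confluent models of $\varphi_{\cT}$. By Lemma~\ref{tilinglemma}, it is therefore
valid iff there is no $\cT$-tiling. Theorem~\ref{wang} completes the proof.\qed
\end{proof}

\section{Conclusion}

We have derived the $\Sigma^0_1$-hardness of validity in $\dtwo$ from the halting
problem, using a dependence atom only to say that a relation is not confluent. The
number of dependence atoms in Theorem~\ref{main} is optimal, since a sentence
without any belongs to the decidable logic $\fotwo$.

The proof also determines the complexity of the fragment of $\dtwo$ in which all
dependence atoms are constancy atoms. Galliani \cite{Galliani} gave an effective
translation of such sentences into equivalent first-order sentences (with more
variables). Their validity problem thus lies in $\Sigma^0_1$, and by
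Theorem~\ref{main} it is $\Sigma^0_1$-complete.

\end{document}
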